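\documentclass{elsart}
\usepackage{amssymb}
\usepackage[reqno]{amsmath}
\begin{document}
\begin{frontmatter}

\title{Casimir Energy for a Dilute Cylinder of Noncircular Cross Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Casimir energy of a cylinder of any smooth, positively curved
cross section, to second order in the contrast between the cylinder and its
surroundings. Both media may have anisotropic permittivity and permeability.
The cutoff-independent term is an angular average of the regularized inverse
cube of the chord length. It vanishes for every elliptic cylinder, whatever the
media, so the known zero for the circular dielectric cylinder is an instance of
an affine symmetry. Conversely, ellipses are the only centrally symmetric
sections for which the energy vanishes in all media: every other one can be
deformed linearly, at fixed area, to have arbitrarily large energy of either
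sign. A local converse holds without central symmetry. We also obtain in closed
form the local stress on an elliptic cylinder and the leading energy of a
corrugated one.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The dependence of a Casimir self-energy on shape is poorly understood. Even its
sign has usually been found one geometry at a time, by separation of variables.
Weakly polarizable bodies are a natural place to look for general rules, since
at second order their energy is a sum over pairs of volume elements.

For a dilute dielectric ball of radius $a$, the finite energy is
$23(\varepsilon-1)^2/(1536\pi a)$ \cite{ball}. For a circular cylinder the
corresponding term is zero. This was found first by summing van der Waals forces
\cite{mnn} (see also Ref.~\cite{mpw}), and then in a perturbative treatment with
dispersion \cite{barton}. Bordag and Pirozhenko \cite{bp} showed that no
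logarithmic divergence makes the term ambiguous. Cavero-Pel\'aez and Milton
\cite{cpm} derived the zero from the full Green's dyadic, and Romeo and Milton
\cite{rm} from a sum over modes. The second-order energy also vanishes when the
speed of light is the same inside and outside \cite{mnn,kr}. It was suggested in
Ref.~\cite{cpm} that an unidentified symmetry is responsible.

Work on noncircular sections has concerned perfectly conducting elliptic shells
\cite{kitson,swk}. The result closest to ours is the observation of Straley,
White and Kolomeisky \cite{swk} that the lowest term of the multiple-scattering
series for such a shell vanishes, as it does for the circle. This anticipates
the isotropic case of statement (ii) below. We know of no treatment of general
sections or anisotropic media, and of no converse.

We consider a cylinder $K\times\mathbb R$ whose section $K$ is an \emph{oval},
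that is, a compact convex region with smooth boundary of positive curvature. The
cylinder and the surrounding host have arbitrary constant, symmetric, positive
tensors $\varepsilon$ and $\mu$. Let $\mathcal E(K)$ be the finite part of the
energy per unit length, at second order in the contrast. We prove the following.
\begin{enumerate}
\item[(i)] $\mathcal E(K)$ is independent of the short-distance cutoff, and is
given by the chord formula (\ref{main}).
\item[(ii)] If $K$ is an ellipse, $\mathcal E(K)=0$ for every host and every
contrast. The local stress is (\ref{pressure}), and in general is not zero.
\item[(iii)] If $K$ is centrally symmetric and is not an ellipse, then, already
for an isotropic cylinder in vacuum, $\mathcal E(LK)$ takes every real value as
$L$ ranges over the area-preserving linear maps.
\item[(iv)] If $K$, symmetric or not, is sufficiently close to an ellipse without
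being one, then $\mathcal E(LK)>0$ for some such $L$, again for an isotropic
cylinder in vacuum.
\end{enumerate}
The separation of divergences by an expansion in the size of the body follows
Barton \cite{barton}. From integral geometry we borrow the relation between
overlap areas and chord powers \cite{gz}, and the analytic continuation of Riesz
energies \cite{os}. What is needed of both is derived below.

In Sec.~\ref{sec2} the energy is expressed through the Green's dyadic of the
host. Its finite part is isolated in Sec.~\ref{sec3}. The energy of an elliptic
cylinder and the stress on it are computed in Sec.~\ref{sec4}, and the two
converses are proved in Sec.~\ref{sec5}. The Conclusions state what remains
open. We set $\hbar=c=1$.

\section{Green's Function Derivation of the Second-Order Energy}
\label{sec2}

Write a point of Euclidean spacetime as $X=(\tau,x,z)$, with $x\in\mathbb R^2$
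transverse to the axis. With $\mathbf E=\partial_\tau\mathbf A-\nabla A_4$ and
$\mathbf B=\nabla\times\mathbf A$, the action is
\begin{equation}
S=\frac12\int d^4X\,\mathbf F\cdot\mathbf M\mathbf F,\qquad
\mathbf F=(\mathbf E,\mathbf B),\qquad
\mathbf M=\mathrm{diag}(\varepsilon,\mu^{-1}).
\end{equation}
Let $\mathbf M=\mathbf M_0$ in the host and
$\mathbf M=\mathbf M_0+\boldsymbol\Delta$ in the cylinder.

In momentum space $\mathbf F=i\mathbf D(p)A$, where the real matrix
$\mathbf D(p)$ is linear in $p$ and annihilates only the pure gauge $A\propto p$.
Restricting $\mathbf D$ to potentials orthogonal to $p$, we find for the
correlator $\langle\mathbf F\mathbf F\rangle$ in the host
\begin{equation}
\boldsymbol\Gamma(p)=\mathbf D(\mathbf D^T\mathbf M_0\mathbf D)^{-1}\mathbf D^T.
\end{equation}
This is even, smooth for $p\ne0$, and homogeneous of degree zero. Hence
$\boldsymbol\Gamma(X)$ is even, smooth, and homogeneous of degree $-4$ away from
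$X=0$ \cite[Sec.~7.1]{horm}.

The term of first order in $\boldsymbol\Delta$ is a bulk energy, proportional to
the area $|K|$, and we omit it. By Wick's theorem the second-order energy per
unit length is formally $-\int_K\int_K k(x-x')\,d^2x\,d^2x'$, where
\begin{equation}
k(x)=\frac14\int d\tau\,dz\,\mathrm{tr}\left[\boldsymbol\Delta
\boldsymbol\Gamma(X)\boldsymbol\Delta\boldsymbol\Gamma(X)\right].
\label{kernel}
\end{equation}
For all media, therefore, $k$ is smooth for $x\neq0$ and satisfies
\begin{equation}
k(-x)=k(x),\qquad k(\lambda x)=\lambda^{-6}k(x)\quad(\lambda>0).
\label{hom}
\end{equation}

We shall need two special cases. In vacuum, with $\mathbf r=(x,z)$,
\begin{equation}
\Gamma^{EE}_{ij}=-\Gamma^{BB}_{ij}
=\frac{(X^2-2\tau^2)\delta_{ij}-2r_ir_j}{\pi^2X^6},\qquad
\Gamma^{EB}_{ij}=\pm\frac{2\tau\,\epsilon_{ijl}r_l}{\pi^2X^6},
\label{vac}
\end{equation}
where the sign will not matter. For an isotropic cylinder put
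$\delta\varepsilon=\varepsilon-1$ and $\delta\mu=1-\mu^{-1}$. Averaging over the
angle in the $(\tau,z)$ plane, and using $v=(\tau^2+z^2)/X^2$, we get
\[
k=\frac{1}{4\pi^3|x|^6}\int_0^1dv\,(1-v)^2\left[(\delta\varepsilon^2+\delta\mu^2)
(3-4v+3v^2)-2\,\delta\varepsilon\,\delta\mu\,(4v-3v^2)\right],
\]
that is,
\begin{equation}
k(x)=\frac C{|x|^6},\qquad
C=\frac{23(\delta\varepsilon^2+\delta\mu^2)-14\,\delta\varepsilon\,\delta\mu}
{120\pi^3}.
\label{iso}
\end{equation}
This is the retarded van der Waals interaction \cite{cp,fs} integrated along the
axis. Note that $C>0$ for any nonzero contrast.

Next take $\mu=1$ and $\varepsilon=1+\mathrm{diag}(\delta_1,\delta_2,\delta_3)$.
Then $k$ contains the harmonics $0$, $2$ and $4$ of the polar angle $\theta$ of
$x$. The last arises only from the term
$4(\sum_i\delta_ir_i^2)^2/(\pi^4X^{12})$ of the trace. Since
$\int d\tau\,dz\,X^{-12}=\pi/(5|x|^{10})$, it equals
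\begin{equation}
\frac{(\delta_1-\delta_2)^2}{40\pi^3|x|^6}\cos4\theta .
\label{biref}
\end{equation}

The kernel (\ref{kernel}) must be modified at short distances. We allow it to be
replaced by any function $k_{\rm reg}$ such that, for some $\nu>0$,
\begin{equation}
k_{\rm reg}\in L^1(\mathbb R^2),\qquad
k_{\rm reg}(x)-k(x)=O(|x|^{-6-\nu})\quad(|x|\to\infty).
\label{reg}
\end{equation}
This covers a minimum molecular separation, and an interface smoothed over a
fixed thickness. It also covers a dispersive pair potential with a hard core, if
that potential approaches its retarded limit with power corrections. The cutoff
need not be isotropic.

\section{Bulk, Surface, and Finite Terms}
\label{sec3}

\subsection{Chord integrals}

Fix a direction $u=(\cos\theta,\sin\theta)$. The lines parallel to $u$ that meet
$K$ fill a strip of width $w$. Label them by their signed distance $y=wt/2$ from
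the midline, $-1\le t\le1$, and let $\sigma$ be the length of the chord that $K$
cuts from each. Let $\kappa_\pm$ be the curvatures at the two points where $K$
touches the edges of the strip.

Near either point write the depth below the tangent as $v^2$. Because
$\kappa_\pm>0$, the abscissa of the boundary is a smooth function $\xi(v)$ of the
signed variable $v$. Thus $\sigma=\xi(v)-\xi(-v)$ is smooth and odd in $v$, and
\begin{equation}
\sigma=\sqrt{8/\kappa_\pm}\,v+O(v^3),\qquad
v^2=\tfrac18\kappa_\pm\sigma^2+O(\sigma^4),
\label{cap}
\end{equation}
uniformly in $\theta$. It follows that the function
\begin{equation}
\psi(t)=\frac{(1-t^2)^{3/2}}{\sigma^3}
\label{psi}
\end{equation}
is positive and smooth on the closed interval $[-1,1]$, with
$\psi(\pm1)=(\kappa_\pm/2w)^{3/2}$. It depends smoothly on $\theta$, and on any
parameter on which the oval depends smoothly.

Define the chord power $I_s(\theta)=\int\sigma^s\,dy$ for $\mathrm{Re}\,s>-2$.
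With $\lambda=2+s/2$ we have the identity
\[
\left[(1-t^2)^\lambda\right]''=4\lambda(\lambda-1)(1-t^2)^{\lambda-2}
-2\lambda(2\lambda-1)(1-t^2)^{\lambda-1}.
\]
Two integrations by parts then give
\begin{equation}
I_s=\frac{w}{8\lambda(\lambda-1)}\int_{-1}^1dt\left[(1-t^2)^\lambda
(\psi^{-s/3})''+2\lambda(2\lambda-1)(1-t^2)^{\lambda-1}\psi^{-s/3}\right].
\label{cont}
\end{equation}
This continues $I_s$ to $\mathrm{Re}\,s>-4$, with a single pole at $s=-2$. At
$s=-3$ the second term drops out, leaving the smooth function
\begin{equation}
J(\theta)\equiv I_{-3}(\theta)=-\frac w2\int_{-1}^1dt\,\sqrt{1-t^2}\;\psi''(t).
\label{J}
\end{equation}

\subsection{Separation of divergences}

Let $g(x)$ be the area of $K\cap(K+x)$. In terms of chords,
$g(ru)=\int\max(\sigma-r,0)\,dy$. Hence $-\partial_rg$ is the length of the
interval on which $\sigma>r$, which by (\ref{cap}) is
$w-(\kappa_++\kappa_-)r^2/8+O(r^4)$. Therefore
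\begin{equation}
g(ru)=|K|-wr+\frac{\kappa_++\kappa_-}{24}\,r^3+R(ru),\qquad
|R(x)|\le c_0\min(|x|^5,|x|^3),
\label{g}
\end{equation}
for all $r\geq0$, with a constant $c_0$ depending on $K$. There is no $r^4$ term,
and for this reason no logarithm will occur.

For $\mathrm{Re}\,s>1$, integrating first over $r$ gives
\begin{equation}
\int_0^\infty dr\,r^{s-2}g(ru)=\frac{I_s(\theta)}{s(s-1)}.
\label{mellin}
\end{equation}
To continue the left side, split it at $r=1$ and integrate the polynomial part of
(\ref{g}) explicitly over $[0,1]$. For $-4<\mathrm{Re}\,s<-2$ the result equals
minus the integral of the same polynomial over $[1,\infty)$. The continuation to
this strip is therefore $\int_0^\infty r^{s-2}R\,dr$, and in particular
\begin{equation}
\int_0^\infty dr\,r^{-5}R(ru)=\frac{J(\theta)}{12}.
\label{RJ}
\end{equation}

Now let the section be $aK$, with $a$ large and the cutoff fixed. The regulated
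energy is $-a^2\int k_{\rm reg}(x)\,g(x/a)\,d^2x$. By (\ref{reg}), each term of
(\ref{g}) gives an absolutely convergent integral. The contribution of $R$ is,
by (\ref{hom}),
\[
-\frac1{a^2}\int d^2x\,k(x)R(x)
-\frac1{a^2}\int d^2x\,\left[k_{\rm reg}(x)-k(x)\right]a^4R(x/a).
\]
The last integral tends to zero. Indeed, on $|x|\le1$ we have
$a^4|R(x/a)|\le c_0|x|^5/a$, and $|x|^5|k_{\rm reg}-k|$ is integrable there. On
$|x|\ge1$ the quantity $a^4|R(x/a)|$ tends to zero pointwise and is bounded by
$c_0|x|^4$, so dominated convergence applies. We conclude that
\begin{equation}
\mathcal E_{\rm reg}(aK)=e_2a^2+e_1a+\frac{e_{-1}}a+\frac{\mathcal E(K)}{a^2}
+o(a^{-2}).
\label{expansion}
\end{equation}
The coefficients
\begin{equation}
e_2=-|K|\int k_{\rm reg},\quad e_1=\int k_{\rm reg}\,|x|\,w,\quad
e_{-1}=-\frac1{24}\int k_{\rm reg}\,|x|^3(\kappa_++\kappa_-)
\end{equation}
depend on the cutoff, with $w$ and $\kappa_\pm$ evaluated in the direction of
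$x$. The remaining coefficient does not. By (\ref{RJ}) it is
\begin{equation}
\boxed{\;\mathcal E(K)=-\frac1{12}\int_0^{2\pi}d\theta\,k(u)\,J(\theta).\;}
\label{main}
\end{equation}
This proves (i). The media enter only through $k$, and the shape only through
$J$.

For an isotropic $k_{\rm reg}$, the coefficients $e_2$, $e_1$, $e_{-1}$ are
proportional to the area, the perimeter, and $\oint\kappa^2d\ell$. The last two
have the same dependence on $a$ as the two divergences found for the circle in
Ref.~\cite{cpm}. Since $\mathcal E(aK)=\mathcal E(K)/a^2$, a positive
$\mathcal E$ means that the finite stress tends to expand the cylinder.

\subsection{Linear deformations}

Let $L$ be an invertible linear map of the plane. Changing variables in the
regulated double integral replaces $LK$ by $K$, and $k_{\rm reg}(x)$ by
$(\det L)^2k_{\rm reg}(Lx)$. Condition (\ref{reg}) is preserved. Comparing the
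coefficients of $a^{-2}$ in (\ref{expansion}), we find
\begin{equation}
\mathcal E(LK;k)=\mathcal E(K;k^L),\qquad k^L(x)=(\det L)^2k(Lx).
\label{affine}
\end{equation}
The kernel $k^L$ is itself physical. Let $\det L=1$, and extend $L$ to three
dimensions by leaving $z$ fixed. The same change of coordinates in the action
\cite{wp} turns the vacuum into a host with
$\varepsilon_0=\mu_0=(L^TL)^{-1}$. It turns an isotropic cylinder of section
$LK$ into a cylinder of section $K$ with tensors $\varepsilon\varepsilon_0$ and
$\mu\mu_0$. Deforming the section is thus equivalent to making the media
anisotropic.

\section{Dilute Elliptic Cylinder}
\label{sec4}

\subsection{Energy}

An ellipse is a linear image of a disk. Its chords in any direction are therefore
$\sigma=\sigma_0(\theta)\sqrt{1-t^2}$, so $\psi$ is constant, and (\ref{J}) gives
\begin{equation}
J(\theta)=0\qquad\mbox{for every }\theta .
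\label{zero}
\end{equation}
\emph{The finite second-order energy of an elliptic cylinder vanishes for every
eccentricity and orientation, every host, every contrast, and every cutoff
satisfying} (\ref{reg}).

No cancellation between polarizations or partial waves is involved. The chords of
each direction give zero separately, and this property is invariant under linear
maps.

\subsection{Stress on the cylinder}

Define the finite outward pressure $P$ by
$\delta\mathcal E=-\oint P\,\delta n\,d\ell$, where $\delta n$ is a normal
displacement of the boundary. We use the beta integral
\begin{equation}
\int_0^{2\pi}d\phi\,e^{ij\phi}\left(2\sin\frac\phi2\right)^{q}
=\frac{2\pi(-1)^j\,\Gamma(1+q)}{\Gamma(1+\frac q2+j)\,\Gamma(1+\frac q2-j)}
\;\xrightarrow[q\to-4]{}\;\frac\pi6\,m(j),
\label{beta}
\end{equation}
where $m(j)=|j|(j^2-1)$. The equality holds for $\mathrm{Re}\,q>-1$, and the
limit is that of the continuation.

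Begin with the unit disk, an arbitrary kernel, and the deformation
$r=1+\eta f(\alpha)$. The chord in direction $u$ at height $y=\sin\beta$ has
length $2\cos\beta$. Its ends lie at the polar angles $\theta+\beta$ and
$\theta+\pi-\beta$, and each moves outward along the chord by
$\eta f/\cos\beta$ to first order. Hence, for large $\mathrm{Re}\,s$,
\begin{equation}
\partial_\eta I_s\big|_{\eta=0}
=s\int_0^{2\pi}d\beta\,f(\theta+\beta)\,|2\cos\beta|^{s-1}.
\end{equation}
By (\ref{cont}), differentiation in $\eta$ commutes with continuation in $s$. For
$f=e^{in\alpha}$ the integral vanishes if $n$ is odd. If $n$ is even,
(\ref{beta}) with $\phi=2\beta+\pi$ and $j=n/2$ gives
\begin{equation}
\partial_\eta J=-\frac\pi{16}(-1)^{n/2}|n|(n^2-4)\,e^{in\theta}.
\end{equation}
Introduce the operator
\begin{equation}
\mathcal D\,e^{in\alpha}=|n|(n^2-4)\,e^{in\alpha}.
\end{equation}
The kernel has only even harmonics, on which $(-1)^{n/2}$ is a rotation by
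$\pi/2$. Thus (\ref{main}) yields
\[
\partial_\eta\mathcal E=\frac\pi{192}\int_0^{2\pi}d\alpha\,f(\alpha)\,
\mathcal D\left[k(-\sin\alpha,\cos\alpha)\right].
\]

Now apply (\ref{affine}) to the ellipse
$\gamma(\alpha)=(a_1\cos\alpha,a_2\sin\alpha)$. For it
$\delta n\,d\ell=\eta a_1a_2f\,d\alpha$, and we obtain
\begin{equation}
P(\alpha)=-\frac{\pi a_1a_2}{192}\,\mathcal D\left[k(\gamma'(\alpha))\right].
\label{pressure}
\end{equation}
This completes (ii). The pressure has no harmonics with $|n|\le2$, so it does no
work in any affine deformation, in agreement with (\ref{zero}).

For an isotropic cylinder in vacuum, (\ref{pressure}) becomes
\begin{equation}
P=-\frac{\pi C}{192\,a_1a_2}\,\mathcal D\kappa^2,\qquad
\kappa^2=\frac{a_1^2a_2^2}{(a_1^2\sin^2\alpha+a_2^2\cos^2\alpha)^3}.
\label{piso}
\end{equation}
If $a_1=a_2$ this is zero, which is the result of Ref.~\cite{cpm}. If
$a_1\ne a_2$, then $\kappa^2$ has poles at complex $\alpha$. It is not a
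trigonometric polynomial, and $P$ does not vanish identically. Likewise, a
birefringent circular cylinder of radius $a$ in vacuum feels, by (\ref{biref}),
the pressure
\begin{equation}
P=-\frac{(\delta_1-\delta_2)^2}{160\pi^2a^4}\cos4\alpha .
\end{equation}

A noncircular ellipse thus has zero energy but nonzero first variation, for the
kernel (\ref{iso}). Ovals with energies of both signs lie arbitrarily close to
it, and hence arbitrarily close to the disk. The circular cylinder is neither a
local maximum nor a local minimum of $\mathcal E$, even at fixed area.

\section{Evaluation for Other Cross Sections}
\label{sec5}

In this section $k=C|x|^{-6}$ with $C>0$.

\subsection{Centrally symmetric sections}

Let $K=-K$. Given a direction $u$, let $K_0$ be the ellipse centered at the
origin that has the same tangent and curvature as $K$ at the two points where the
tangent is parallel to $u$. Let $\sigma_{K_0}$ be its chord length. It has the
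same $w$ and $\kappa_\pm$ as $K$, so its function (\ref{psi}) is the constant
$\psi(1)=\psi(-1)$.

In (\ref{J}) replace $\psi$ by $\psi-\psi(1)$ and integrate by parts twice. The
boundary terms vanish, and $(\sqrt{1-t^2})''=-(1-t^2)^{-3/2}$. We obtain the
convergent integral
\begin{equation}
J(\theta)=\frac w2\int_{-1}^1dt\,\frac{\psi(t)-\psi(1)}{(1-t^2)^{3/2}}
=\int dy\left(\frac1{\sigma^3}-\frac1{\sigma_{K_0}^3}\right).
\label{compare}
\end{equation}
So $J<0$ if $K_0\subsetneq K$, and $J>0$ if $K\subsetneq K_0$.

We next show that both inclusions occur. This is a centro-affine version of
Blaschke's rolling theorem. Comparisons with osculating central conics are known
in geometry \cite{bjt}, but we include a direct proof. It rests on the following
fact: if a positive, smooth, $\pi$-periodic function $h$ satisfies
\begin{equation}
h''+h\ge h^{-3},\qquad h(0)=1,\qquad h'(0)=0,
\label{ode}
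\end{equation}
then $h\ge1$ everywhere. Indeed, convexity gives $h^{-3}\ge1-3(h-1)$, so that
$\rho\equiv h''+4(h-1)\ge0$. Then
\[
h(\alpha)-1=\frac12\int_0^\alpha d\beta\,\rho(\beta)\sin2(\alpha-\beta)\ge0
\qquad\mbox{for }|\alpha|\le\frac\pi2,
\]
and this interval is a full period.

Let $H$ be the distance from the origin to the tangent line, and consider the
centro-affine curvature
\begin{equation}
V=\frac\kappa{H^3}=\frac{\det(\gamma',\gamma'')}{\det(\gamma,\gamma')^3},
\end{equation}
where $\gamma$ is any parametrization of the boundary. A linear map multiplies
$V$ by a positive constant, so it preserves the points where $V$ is extremal. Let
$p$ be such a point. Choose linear coordinates in which $p=(1,0)$, the tangent at
$p$ is vertical, and the curvature there is $1$. Then $V(p)=1$, and the ellipse
$K_0$ belonging to $p$ is the unit disk.

Suppose $p$ is a maximum, so that $V\le1$. As a function of the normal angle, $H$
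satisfies $H''+H=1/\kappa=V^{-1}H^{-3}$. Thus (\ref{ode}) holds for $h=H$, and
$H\ge1$ means that $K_0\subset K$.

Suppose $p$ is a minimum, so that $V\ge1$. Write the boundary in polar form as
$r=1/h(\alpha)$. Then
\[
\kappa=\frac{h^3(h+h'')}{(h^2+h'^2)^{3/2}},\qquad H=(h^2+h'^2)^{-1/2},
\]
so $h''+h=Vh^{-3}$. Again (\ref{ode}) holds, and $h\ge1$ means that
$K\subset K_0$.

If $K$ is not an ellipse, both inclusions are strict. By (\ref{compare}),
\emph{$J$ is negative in the direction tangent to $K$ at a maximum of $V$, and
positive in the direction tangent at a minimum.}

It remains to isolate one direction $\theta_0$ in (\ref{main}). Let $L_\lambda$
contract that direction by the factor $\lambda$ and stretch the perpendicular one
by the same factor. By (\ref{affine}),
\[
\mathcal E(L_\lambda K)=-\frac{C\lambda^4}{12}\int_0^{2\pi}d\vartheta\,
\frac{\lambda^2\,J(\theta_0+\vartheta)}
{(\cos^2\vartheta+\lambda^4\sin^2\vartheta)^3}.
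\]
As $\lambda\to\infty$ the positive weight multiplying $J$ concentrates at
$\vartheta=0$ and $\vartheta=\pi$. Each point receives the mass
$\int_{-\infty}^\infty(1+y^2)^{-3}dy=3\pi/8$. Since $J$ is continuous and
$\pi$-periodic,
\begin{equation}
\mathcal E(L_\lambda K)=-\frac{\pi C}{16}\,\lambda^4\left[J(\theta_0)+o(1)\right].
\label{squeeze}
\end{equation}
Hence $\mathcal E(LK)$ is unbounded above and below on $SL(2,\mathbb R)$. It is
continuous and the group is connected, so it takes every real value. This proves
(iii).

Together with (\ref{zero}) and the remark after (\ref{affine}), this shows that
\emph{for a centrally symmetric oval the following are equivalent: $K$ is an
ellipse; $\mathcal E(K)=0$ for all media; $\mathcal E(LK)=0$ for an isotropic
cylinder in vacuum and all $L\in SL(2,\mathbb R)$.} A single zero could not
characterize the ellipse, since by (iii) every such oval has a linear image of
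zero energy.

\subsection{Nearly circular sections}

We now drop central symmetry. Let the boundary be $r=1+f(\alpha)$, with
$f=\sum f_ne^{in\alpha}$. Put $\langle n\rangle=1+|n|$ and
\begin{equation}
\|f\|_*=\sum_n\langle n\rangle|f_n|,\qquad
\|f\|^2=\sum_n\langle n\rangle^5|f_n|^2 .
\end{equation}

By (\ref{mellin}) and (\ref{main}), $-\mathcal E/C$ is the continuation to $s=-3$
of $\int_K\int_K|x-x'|^{s-3}$. Since $\nabla^2|x|^{s-1}=(s-1)^2|x|^{s-3}$, two
applications of the divergence theorem \cite{os} give, for large
$\mathrm{Re}\,s$,
\begin{equation}
\int_K\!\int_K d^2x\,d^2x'\,|x-x'|^{s-3}
=-\frac1{(s-1)^2}\oint\!\oint dx\cdot dx'\,|x-x'|^{s-1}.
\label{boundary}
\end{equation}
Place the two points at the angles $\alpha$ and $\alpha+\phi$, and write
$\tilde f=f(\alpha+\phi)$. Then
\[
|x-x'|^2=\left(2\sin\frac\phi2\right)^2Q,\qquad
Q=(1+f)(1+\tilde f)+d_+d_-,\qquad
d_\pm=\frac{\tilde f-f}{e^{\pm i\phi}-1},
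\]
and $Q$ is smooth and positive. Also $dx\cdot dx'$ is the real part of
$e^{i\phi}(1+\tilde f-i\tilde f')(1+f+if')\,d\alpha\,d\phi$. The imaginary part
is odd under exchange of the points and integrates to zero.

Expand the smooth factor of the integrand in a Fourier series in $\phi$. Its
coefficients decay faster than any power, locally uniformly in $s$, so we may
continue term by term with (\ref{beta}). The result is the exact formula
\begin{equation}
\mathcal E=\frac{\pi^2C}{48}\sum_jm(j)\,\Phi_j,\qquad
\Phi=e^{i\phi}\,\frac{(1+\tilde f-i\tilde f')(1+f+if')}{Q^2},
\label{exact}
\end{equation}
where $\Phi_j$ is the coefficient of $e^{ij\phi}$ in the average of $\Phi$ over
$\alpha$.

Expand $e^{-i\phi}\Phi$ in powers of $f$. A term involving only one of the two
points averages to a constant, and does not contribute because $m(1)=0$. Through
second order, the other terms are $(\tilde f+i\tilde f')(f-if')-2d_+d_-$, with
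average
\[
\sum_n|f_n|^2\Big[(n-1)^2e^{in\phi}-2\sum_{|j|<|n|}(|n|-|j|)\,e^{ij\phi}\Big].
\]
Since $|f_n|=|f_{-n}|$, we may symmetrize in $n$. For $n\ge1$ the coefficient of
$|f_n|^2$ in $\sum m(j)\Phi_j$ is then
\begin{eqnarray*}
&&\tfrac12\left[(n-1)^2m(n+1)+(n+1)^2m(n-1)\right]
-2\sum_{j=1}^{n-1}(n-j)(2j^3+4j)\\
&&\qquad=n(n^2-1)\left[(n^2-2)-\tfrac15(n^2+6)\right]
=\tfrac45\,n(n^2-1)(n^2-4),
\end{eqnarray*}
and for $n=0$ it is zero.

We must also bound the higher orders. The function $e^{-i\phi}\Phi$ is a
convergent power series in the six quantities $f,\tilde f,f',\tilde f',d_\pm$.
The moduli of its coefficients of degree $N$ have a sum at most $c_1^N$, for some
absolute constant $c_1$. For $f=e^{in\alpha}$, each of the six is $e^{in\alpha}$
times a trigonometric polynomial in $\phi$. That polynomial has degree at most
$|n|$, and the moduli of its coefficients sum to at most $\langle n\rangle$.

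In a monomial of degree $N$, the average over $\alpha$ forces
$n_1+\dots+n_N=0$. Let $n_1$ and $n_2$ be the largest and next largest in
modulus; there are at most $N^2$ choices of their positions. Then
$\langle n_1\rangle\le N\langle n_2\rangle$, and every harmonic $j$ that occurs
satisfies $|j|\le N\langle n_1\rangle$. Therefore
\[
m(j)\le N^{9/2}\langle n_1\rangle^{3/2}\langle n_2\rangle^{3/2}.
\]
Apply the Cauchy--Schwarz inequality to the sum over $n_1$, with $n_3,\dots,n_N$
fixed. The terms of degree $N$ then contribute at most
$c_1^NN^{13/2}\|f\|^2\|f\|_*^{N-2}$ to $\sum m(j)\Phi_j$. For small $\|f\|_*$
these bounds are summable, which also justifies the rearrangement of the series.
We have shown that
\begin{equation}
\mathcal E=\frac{\pi^2C}{60}\sum_n|n|(n^2-1)(n^2-4)|f_n|^2
+O\!\left(C\,\|f\|_*\|f\|^2\right),
\label{hessian}
\end{equation}
with an absolute constant in the remainder.

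In particular, the corrugated dielectric cylinder $r=a(1+\eta\cos n\alpha)$ has
\begin{equation}
\mathcal E=\frac{23(\varepsilon-1)^2}{14400\,\pi a^2}\,
n(n^2-1)(n^2-4)\,\eta^2+O(\eta^3).
\end{equation}
The quadratic term is repulsive for every $n\ge3$. Its five zero modes,
$|n|\le2$, are exactly the deformations of the circle into ellipses.

These modes can be removed by an affine map. Every oval has an affine image with
area $\pi$, centroid at the origin, and isotropic tensor of inertia. For this
image
\[
\int d\alpha\,(1+f)^2=2\pi,\qquad \int d\alpha\,(1+f)^3e^{i\alpha}=0,\qquad
\int d\alpha\,(1+f)^4e^{2i\alpha}=0 .
\]
If $\|f\|_*$ is small, these conditions give
$|f_n|=O(\int f^2)=O(\|f\|_*\|f\|)$ for $|n|\le2$. For $|n|\ge3$ we have
$|n|(n^2-1)(n^2-4)\ge\langle n\rangle^5/9$. Hence (\ref{hessian}) implies
\begin{equation}
\mathcal E\ge\frac{\pi^2C}{600}\,\|f\|^2
\label{coercive}
\end{equation}
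whenever $\|f\|_*$ is below an absolute constant. \emph{Among sections in this
normalized position, the disk is a strict local minimum of the energy.}

Finally, $\|f\|_*$ is bounded by a constant times the $C^2$ norm of $f$, and the
normalizing map can be chosen to depend continuously on the oval. An oval that is
sufficiently $C^2$-close to an ellipse therefore has an affine image obeying
(\ref{coercive}), with $f\ne0$ unless the oval is itself an ellipse. Translations
and dilations do not change the sign of $\mathcal E$, so (iv) follows.

\section{Conclusions}

The vanishing of the second-order Casimir energy of a circular dielectric
cylinder \cite{cpm} depends on only two facts. The interaction between parallel
filaments is homogeneous of degree $-6$, and the regularized integral of
$\sigma^{-3}$ over parallel chords of a disk is zero. Both survive linear maps.
The zero therefore extends to all elliptic cylinders and all anisotropic media.
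The pointwise vanishing of the stress does not extend in this way, as
(\ref{pressure}) shows.

Among centrally symmetric ovals, and among all ovals near an ellipse, no other
section has zero energy in all media. Convex cylinders of a given area can have
self-attraction or self-repulsion of any strength at this order.

We have not proved the converse for ovals that are neither centrally symmetric
nor close to an ellipse. By (\ref{squeeze}), this is the geometric question of
whether $J\equiv0$ forces an oval to be an ellipse, and we leave it open. Nothing
has been claimed beyond second order in the contrast, where a logarithmic
divergence appears already for the circle \cite{bp}.

\end{document}
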